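# A short proof of the Baer–Jerison theorem on the distributional Hessian determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baer and Jerison proved that $u\mapsto\det D^2u$ is continuous from the Besov space $B(2-\frac2N,N)$ into distributions, and that it is discontinuous on every $B(s,p)$ not locally contained in that space. We give short elementary proofs of both statements. Continuity follows by differentiating along a mollification. For the endpoint counterexample, which is the bulk of the original proof, we use a trigonometric polynomial whose Hessian determinant can be paired exactly with a fixed test function. No interaction terms have to be estimated.

## 1. Introduction

### The theorem

Let $N\ge2$. All functions are real-valued, and $\delta_hw(x)=w(x+h)-w(x)$. For $1<s<2$ and $1<p<\infty$, the space $B(s,p)=B^s_{p,p}(\mathbb R^N)$ has the norm
$$
\|u\|_{s,p}=\|u\|_{W^{1,p}}+[u]_{s,p},\qquad
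[u]_{s,p}^p=\int_{\mathbb R^N}\frac{\|\delta_h\nabla u\|_{L^p}^p}{|h|^{N+(s-1)p}}\,dh .
$$
We write $u\in B_{\rm loc}(s,p)$ if $\chi u\in B(s,p)$ for all $\chi\in C_c^\infty(\mathbb R^N)$. Put
$$
s_*=2-\frac2N,\qquad H_\varphi(u)=\int_{\mathbb R^N}\varphi\,\det D^2u\,dx .
$$
When $N=2$, the space $B(s_*,N)$ means $W^{1,2}$. The following two statements are the main result of Baer and Jerison [1, Theorems 1.1 and 1.3, Corollary 1.2].

**Theorem A (continuity).** *Let $N\ge3$. For all $u,v,\varphi\in C_c^2(\mathbb R^N)$,*
$$
|H_\varphi(u)-H_\varphi(v)|\le C_N\,[u-v]_{s_*,N}\Big([u]_{s_*,N}^{N-1}+[v]_{s_*,N}^{N-1}\Big)\|D^2\varphi\|_{L^\infty}. \tag{1}
$$
*Consequently $u\mapsto\det D^2u$ has a unique continuous extension $B(s_*,N)\to\mathcal D'(\mathbb R^N)$, and the extension satisfies (1).*

**Theorem B (optimality).** *Let $N\ge2$, $1<s<2$ and $1<p<\infty$, and suppose that $B(s,p)\not\subset B_{\rm loc}(s_*,N)$. Then there are $u_k,\varphi\in C_c^\infty(\mathbb R^N)$ such that*
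$$
\|u_k\|_{s,p}\to0\qquad\text{and}\qquad H_\varphi(u_k)\to+\infty .
$$

In [1], estimate (1) is stated with full norms in place of seminorms.

### Previous proofs

The model for these results is the theorem of Brezis and Nguyen [2] on the Jacobian determinant in $W^{1-1/N,N}$.

Baer and Jerison prove Theorem A by extending both $u$ and $\varphi$ to $\mathbb R^{N+2}$. They derive an identity for minors of the extended Hessian and apply Stein's extension theorem in codimension two.

They prove Theorem B in three cases. In the hard case, $p>N$ and $s=s_*$, they sum atoms $x_N\prod_{i<N}\sin^2(n_\ell x_i)$ with frequencies $n_\ell=k^{N^{3\ell}}$. The interactions between atoms are controlled by Laplace expansions, two cancellation lemmas for minors, and oscillatory integral estimates [1, Proposition 5.2]. The Besov norm is estimated by Littlewood–Paley theory. They remark that exponentially growing frequencies do not suffice for their method.

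Tu and Chen [3] extended both theorems to $k$-Hessians. They use the same extension method, and their endpoint counterexample invokes [1, Proposition 5.2]. Tu, Wu and Qiu [4] treated hyper-Jacobians of order $m$, proving continuity by an extension with $m$ additional variables. I know of no simpler proof of Theorems A and B in the literature than the one in [1].

### What is new

The theorems are due to Baer and Jerison. The contribution here is the proof.

1. **An exact identity replaces the interaction analysis.** Lemma 2 evaluates the relevant integral for arbitrary frequencies and coefficients. We can therefore use the ordinary frequencies $2^j$ and estimate the Besov norm directly from its definition.
2. **One example covers all $p>N$ and $s\le s_*$.** Neither the sequence nor the test function depends on $(s,p)$, and the endpoint is not a separate case.
3. **A first variation formula replaces the codimension-two extension.** Theorem A follows by integrating this formula along a mollification of $u$. The test function is not extended, and no trace theorem is invoked. The same formula supplies the profile for the scaling counterexample.

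Several ideas are borrowed. Using a smoothing parameter as an extra variable follows [2]; see also Lenzmann and Schikorra [5]. Estimate (3) below is the standard computation behind trace theorems, as in [1, Appendix B]. The scaling in Section 4.1 is that of [1, Section 3]. Lacunary sums are used in both [1] and [2], and our choice of $N-1$ one-variable functions and one coupling function imitates the Jacobian example in [2].

Beyond calculus, we use three textbook facts: the Piola identity, the density of $C_c^\infty$ in $B(s,p)$, and the embeddings stated at the start of Section 4. As in [1], the embeddings serve only to turn the hypothesis of Theorem B into inequalities on $s$ and $p$.

## 2. The first variation

Write $\operatorname{cof}M$ for the cofactor matrix of $M$, and $M:M'=\sum_{i,j}M_{ij}M'_{ij}$. The following formula is classical.

**Lemma 1.** *Let $\varphi\in C_c^2(\mathbb R^N)$, and let $w_t(x)$ be smooth in $(t,x)$. Then*
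$$
\frac{d}{dt}H_\varphi(w_t)=\int_{\mathbb R^N}(\partial_tw_t)\,\operatorname{cof}(D^2w_t):D^2\varphi\,dx. \tag{2}
$$

*Proof.* The matrix $K=\operatorname{cof}D^2w_t$ is symmetric. It satisfies the Piola identity $\sum_j\partial_jK_{ij}=0$ [6, §8.1.4], which says that the form $\bigwedge_{l\ne i}d(\partial_lw_t)$ is closed. Hence
$$
\partial_t\det D^2w_t=\sum_{i,j}K_{ij}\,\partial_i\partial_j\partial_tw_t=\sum_{i,j}\partial_i\partial_j\big(K_{ij}\,\partial_tw_t\big).
$$
Multiply by $\varphi$ and integrate by parts twice. ∎

## 3. Proof of Theorem A

Let $\mathbb B$ be the open unit ball. Fix an even $\rho\in C_c^\infty(\mathbb B)$ with $\int\rho=1$. For $u\in C_c^2(\mathbb R^N)$ and $(x,t)\in\mathbb R^N\times(0,\infty)$, put
$$
u_t(x)=\int u(x+ty)\rho(y)\,dy,\qquad Tu=(\partial_tu_t,\ tD^2u_t),\qquad d\mu=t^{1-N}dx\,dt .
$$
The map $T$ is linear. Since $\int y\rho(y)\,dy=0$ and $\int\nabla\rho=0$,
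$$
\partial_tu_t(x)=\int\delta_{ty}\nabla u(x)\cdot y\,\rho(y)\,dy,\qquad
tD^2u_t(x)=-\int\delta_{ty}\nabla u(x)\otimes\nabla\rho(y)\,dy .
$$
Hölder's inequality and the substitution $h=ty$ give
$$
|Tu(x,t)|^N\le Ct^{-N}\int_{|h|<t}|\delta_h\nabla u(x)|^N\,dh .
$$
Since $N+(s_*-1)N=2N-2$, Fubini's theorem yields
$$
\int|Tu|^Nd\mu\le C\int_{\mathbb R^N}\|\delta_h\nabla u\|_{L^N}^N\int_{|h|}^\infty t^{1-2N}\,dt\,dh=\frac{C}{2N-2}\,[u]_{s_*,N}^N. \tag{3}
$$

As $t\to0$, we have $D^2u_t\to D^2u$ uniformly. As $t\to\infty$, we have $\|D^2u_t\|_{L^\infty}\le Ct^{-N}\|D^2u\|_{L^1}\to0$. Integrating (2) over $0<t<\infty$ therefore gives
$$
H_\varphi(u)=-\int P(Tu):D^2\varphi\;d\mu,\qquad\text{where } P(a,M)=a\operatorname{cof}M. \tag{4}
$$
The entries of $P$ are homogeneous polynomials of degree $N$. Thus the integral converges absolutely by (3), and
$$
|P(X)-P(Y)|\le C|X-Y|\big(|X|^{N-1}+|Y|^{N-1}\big).
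$$
Subtract the identities (4) for $u$ and $v$, and apply Hölder's inequality:
$$
|H_\varphi(u)-H_\varphi(v)|\le C\,\|T(u-v)\|_{L^N(\mu)}\Big(\|Tu\|_{L^N(\mu)}^{N-1}+\|Tv\|_{L^N(\mu)}^{N-1}\Big)\|D^2\varphi\|_{L^\infty}.
$$
By (3), this proves (1).

Finally, $C_c^\infty$ is dense in $B(s_*,N)$ [7, §2.3.3]. By (1), each $H_\varphi$ extends uniquely by continuity, and (1) passes to the limit. Taking $v=0$ shows that the linear functional $\varphi\mapsto H_\varphi(u)$ is a distribution. ∎

## 4. Proof of Theorem B

The standard embeddings [7, §§2.3.2, 2.7.1, 3.3.1] give $B(s,p)\subset B_{\rm loc}(s_*,N)$ in each of the following cases:

- $p\le N$ and $s-\frac Np\ge1-\frac2N$ (the Sobolev embedding);
- $p>N$ and $s>s_*$ (lowering both exponents on a bounded set).

So the hypothesis of Theorem B implies that either $s-\frac Np<1-\frac2N$, or else $p>N$ and $s\le s_*$.

### 4.1. Concentration: $s-\frac Np<1-\frac2N$

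Fix $\varphi\in C_c^\infty(\mathbb R^N)$ equal to $|x|^2$ on $\mathbb B$. Take $g_0\in C_c^\infty(\mathbb B)$ equal to $|x|^2/2$ on $\frac12\mathbb B$, and $\eta\in C_c^\infty(\frac12\mathbb B)$ with $\int\eta=1$. By (2), the function $t\mapsto H_\varphi(g_0+t\eta)$ has derivative $2N$ at $t=0$. Hence some $g\in C_c^\infty(\mathbb B)$ has $H_\varphi(g)\ne0$. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that $H_\varphi(g)>0$.

Choose $\beta$ with $s-\frac Np<\beta<1-\frac2N$, and put $u_k(x)=k^{-\beta}g(kx)$. Changing variables gives
$$
\|u_k\|_{s,p}\le k^{s-N/p-\beta}\|g\|_{s,p}\to0,\qquad H_\varphi(u_k)=k^{N-2-N\beta}H_\varphi(g)\to+\infty .
$$

### 4.2. Oscillation: $p>N$ and $s\le s_*$

Let $Q=[0,2\pi]^N$ and $z=x_1+\dots+x_{N-1}$.

**Lemma 2.** *Let $f(t)=\sum_{m\ge1}a_m\cos mt$ be a finite sum with real coefficients, and let*
$$
U(x)=f(x_1)+\dots+f(x_{N-1})+f(z)\cos x_N. \tag{5}
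$$
*Then*
$$
\int_Q\cos x_N\,\det D^2U\,dx=(-\pi)^N\sum_{m\ge1}m^{2N-2}a_m^N. \tag{6}
$$

*Proof.* Write $D^2U=A+R$, where
$$
A=\operatorname{diag}\big(f''(x_1),\dots,f''(x_{N-1}),0\big),\qquad R=D^2\big(f(z)\cos x_N\big).
$$
The matrix $R$ has rank at most two, because it is the Hessian of a function of the two linear forms $z$ and $x_N$. Expand $\det(A+R)$ by multilinearity in the columns. Every term with three or more columns of $R$ vanishes, and $\det A=0$. Thus
$$
\det D^2U=\operatorname{cof}A:R+q,
$$
where $q$ is the sum of the terms with exactly two columns of $R$.

The shift $x_N\mapsto x_N+\pi$ fixes $A$ and changes the sign of $R$. It therefore fixes $q$, while changing the sign of $\cos x_N$. Hence $\int_Qq\cos x_N\,dx=0$.

Only the $(N,N)$ entry of $\operatorname{cof}A$ can be nonzero, so
$$
\operatorname{cof}A:R=-\cos x_N\,f(z)\prod_{l<N}f''(x_l).
$$
Now $f(z)=\operatorname{Re}\sum_ma_m\prod_{l<N}e^{imx_l}$, and
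$$
\int_0^{2\pi}\cos^2t\,dt=\pi,\qquad\int_0^{2\pi}e^{imt}f''(t)\,dt=-\pi m^2a_m .
$$
The integral in (6) therefore equals $-\pi\sum_ma_m(-\pi m^2a_m)^{N-1}$, as claimed. ∎

For $k\ge1$, let $U_k$ be the function (5) built from the Weierstrass sum
$$
f_k(t)=-\sum_{j=1}^k2^{-js_*}\cos(2^jt).
$$
Since $Ns_*=2N-2$, each of the $k$ frequencies contributes exactly $\pi^N$ to (6).

**Localization.** Let $\psi=\rho*\mathbf 1_Q\in C_c^\infty(\mathbb R^N)$, with $\rho$ as in Section 3. Every continuous function $F$ that is $2\pi$-periodic in each variable satisfies
$$
\int_{\mathbb R^N}\psi F\,dx=\int\rho(y)\int_{y+Q}F\,dx\,dy=\int_QF\,dx .
$$
Fix $\chi\in C_c^\infty(\mathbb R^N)$ equal to $1$ near $\operatorname{supp}\psi$. Set $\varphi=\psi\cos x_N$ and $w_k=\chi U_k$. Lemma 2 then gives
$$
H_\varphi(w_k)=\pi^Nk. \tag{7}
$$

**The norm of $w_k$.** Put $\alpha=s_*-1$, so that $0<s-1\le\alpha<1$. The constants below do not depend on $k$. Summing geometric series gives
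$$
|f_k|+|f_k'|\le C,\qquad|f_k''|\le C\,2^{k(1-\alpha)} .
$$
Splitting the next sum where $2^j|r|=1$ gives
$$
|f_k'(t+r)-f_k'(t)|\le\sum_{j\ge1}2^{-j\alpha}\min\{2^j|r|,2\}\le C|r|^\alpha .
$$
Each $w_k$ is a sum of $N$ terms, each a fixed $C_c^\infty$ function times $f_k$ of a fixed linear form. Hence $\|w_k\|_{C^{1,\alpha}}\le C$ and $\|D^2w_k\|_{L^\infty}\le C2^{k(1-\alpha)}$. The function $\delta_h\nabla w_k$ vanishes outside a set of measure at most $2|\operatorname{supp}\chi|$, so
$$
\|\delta_h\nabla w_k\|_{L^p}\le C\min\big\{2^{k(1-\alpha)}|h|,\ |h|^\alpha,\ 1\big\}.
$$
Use these three bounds on the ranges $|h|\le2^{-k}$, $2^{-k}<|h|\le1$ and $|h|>1$, respectively. Since $r^{-(s-1)p}\le r^{-\alpha p}$ for $r\le1$, polar coordinates give
$$
[w_k]_{s,p}^p\le C\left(\int_0^{2^{-k}}(2^kr)^{(1-\alpha)p}\,\frac{dr}r+\int_{2^{-k}}^1\frac{dr}r+\int_1^\infty r^{-(s-1)p}\,\frac{dr}r\right)\le Ck .
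$$
Also $\|w_k\|_{W^{1,p}}\le C$. Therefore
$$
\|w_k\|_{s,p}\le Ck^{1/p}. \tag{8}
$$

**Conclusion.** Put $u_k=k^{-1/N}(\log k)\,w_k$. By (7), (8) and $p>N$,
$$
\|u_k\|_{s,p}\le Ck^{1/p-1/N}\log k\to0,\qquad H_\varphi(u_k)=(\pi\log k)^N\to+\infty .
$$
This completes the proof of Theorem B. ∎

**Remark.** For $N\ge3$, the last sequence also tends to zero in $C^{1,1-2/N}$, because $w_k$ is bounded there. So the same example shows that continuity fails in the critical Hölder norm, which is the case $p=\infty$.
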